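\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title{Energy Barriers and Creep for a Three-Dimensional Bragg Glass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the three-dimensional discrete Gaussian model on a disordered substrate, driven by a small force $F$. We prove that its largest energy barrier is $F^{-1/2+o(1)}$, and that its velocity is $\exp(-\beta F^{-1/2+o(1)})$ as the inverse temperature $\beta$ tends to infinity, on tori of up to stretched exponential size. This establishes, in the Arrhenius limit, the creep law with exponent $1/2$ predicted by Nattermann for periodic elastic media. The proof uses a representation of the ground state by a uniform spanning tree.
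\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

An elastic medium pinned by impurities responds to a small force $F$ only through thermal activation. The theory of \emph{collective creep} \cite{FGLV, Na} predicts that the barriers to this motion diverge as $F \to 0$, so that the velocity at inverse temperature $\beta$ is roughly
\[
\exp(-\beta F^{-\mu}), \qquad \mu = \frac{d-2+2\zeta}{2-\zeta}.
\]
Here $d$ is the dimension of the medium and $\zeta$ is its equilibrium roughness exponent. Periodic media, such as charge density waves and vortex lattices in superconductors, are expected to have $\zeta=0$. In three dimensions their pinned phase is called the \emph{Bragg glass} \cite{GL}, and the prediction is $\mu = 1/2$ \cite{Na}. Advancing a region of size $r$ by one period should cost an energy of order $r$ and gain $Fr^3$, and these balance at $r = F^{-1/2}$.

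This reasoning assumes that dynamical barriers scale like equilibrium energy differences. It also assumes that a large system cannot avoid its barriers by starting to move at weak spots and continuing in small steps. The prediction is supported by a renormalization group expansion near four dimensions \cite{CGL} and by simulations, which give $\mu = 0.5 \pm 0.02$ \cite{LHV}. For a single elastic line, Drossel and Kardar \cite{DK} gave arguments and numerical evidence for the first assumption. Kolton, Rosso, Giamarchi and Krauth \cite{KRGK} formulated creep in the \emph{Arrhenius limit}, where $\beta \to \infty$ in a finite sample and the largest escape barrier determines the velocity.

Rigorous results on pinning, such as \cite{DDS, BT}, concern interfaces at zero temperature. For periodic disorder, the predictions for the equilibrium roughness are listed as open in \cite[Section 6.4]{DEHP}, and we know of no earlier proof of a power law for the barriers. In this paper we prove that $\mu=1/2$ in the Arrhenius limit, for the three-dimensional version of the disordered substrate model of Toner and DiVincenzo \cite{TD}.

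\subsection{Main Results and Plan}

Let $\T = (\Z/L\Z)^3$, and let the \emph{substrate} $(a_x)_{x \in \T}$ be independent and uniform on $[0,1)$. A \emph{configuration} is a function $h$ with $h_x \in a_x + \Z$. Its energy is
\[
H_F(h) = \frac12 \sum_{\text{edges } xz} (h_x-h_z)^2 - F \sum_x h_x .
\]
A \emph{path} is a sequence of configurations in which each step changes one height by $\pm 1$.

\subsubsection{Barriers}
Following \cite{KRGK}, define the largest escape barrier
\[
U(F) = \sup_h \; \inf_{h = h^0, \dots, h^I} \; \max_i \big(H_F(h^i) - H_F(h)\big),
\]
where the infimum is over paths with $H_F(h^I) < H_F(h)$.

\begin{thm}\label{thm:main}
For every $\epsilon \in (0,1/2)$ there is $\delta>0$ with the following property. If $F>0$ is small enough and $F^{-1/2-\epsilon} \le L \le \exp(F^{-\delta})$, then with probability at least $1-\exp(-F^{-\delta})$,
\[
F^{-1/2+\epsilon} \le U(F) \le F^{-1/2-\epsilon}.
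\]
\end{thm}

\subsubsection{Velocity}
Let $h(t)$ be the Metropolis dynamics, in which each step $h \to h'$ occurs at rate $\min(1, e^{-\beta(H_F(h')-H_F(h))})$.

\begin{thm}\label{thm:vel}
Under the same hypotheses and with the same probability, there is $C = C(a,L,F)$ such that for every $\beta \ge 1$ and every initial configuration, almost surely
\[
C^{-1} e^{-\beta F^{-1/2-\epsilon}} \le \liminf_{t\to\infty} \min_x \frac{h_x(t)}{t} \le \limsup_{t \to \infty} \max_x \frac{h_x(t)}{t} \le C e^{-\beta F^{-1/2+\epsilon}} .
\]
\end{thm}

The constant $C$ does not depend on $\beta$, so this determines the exponent of the activation energy. We do not treat the limit $F \to 0$ at a fixed temperature, or the infinite lattice.

\subsubsection{Outline}
In Section \ref{sec:gs} we express the ground state through a uniform spanning tree, and its jumps under a force through two-component forests. In Section \ref{sec:upper} we prove the upper bound on $U(F)$ with a hierarchical path, in the spirit of \cite{DK}.

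The lower bound takes most of the work. In Section \ref{sec:traps} we construct \emph{traps}. These are sets of diameter about $s$ which are cheap to raise entirely, but which cost nearly $s$ to raise halfway, in whatever order. In Section \ref{sec:pin} we show that a motion by small downhill steps dissipates this energy at every trap, and that a force much smaller than $s^{-2}$ cannot supply it. This yields a configuration that is stable under all moves of $F^{-3/2+o(1)}$ sites. Section \ref{sec:vel} deduces Theorem \ref{thm:vel}, and the Appendix contains three estimates on spanning trees.

Throughout, $c$ and $C$ are positive constants that may change from line to line, and $\B(x,\rho)$ is a Euclidean ball in $\Z^3$. For a cube $Q$, we write $KQ$ for the concentric cube with $K$ times the side, and $\nu_Q$ for the uniform probability measure on $Q$. For a vertex set $S$, we write $\partial S$ for its outer vertex boundary, $e(S)$ for the number of edges leaving it, $e(S,S')$ for the number of edges joining it to $S'$, and $f(S) = \sum_{x \in S} f(x)$. For a measure $\nu$ we write $\nu(f) = \sum_x \nu(x) f(x)$.

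\section{Ground States and Spanning Trees}
\label{sec:gs}

\subsection{Excitations}

Consider a finite connected graph with a root $o$ and remaining vertex set $\Lambda$. Functions vanish at $o$. Put $\Delta h(x) = \sum_{z \sim x}(h_z-h_x)$, $G = (-\Delta)^{-1}$ and $\cD(h) = \frac12 \sum_{xz} (h_x-h_z)^2$. The functional $\cD$, with or without an added linear term, is \emph{submodular}:
\[
\cD(h \vee h') + \cD(h \wedge h') \le \cD(h) + \cD(h').
\]
Given $h$, put $y = \Delta h$. For an integer valued function $n$ and a set $S \subset \Lambda$ define
\[
\cE(n) = \cD(h+n) - \cD(h) = \cD(n) - \langle y, n \rangle, \qquad \cE(S) = \cE(\1_S) = \tfrac12 e(S) - y(S).
\]
Since $j^2 \ge |j|$ for integers $j$,
\begin{equation}\label{eq:levels}
\cE(n) \ge \sum_{j \ge 1} \big( \cE(\1_{n \ge j}) + \cE(-\1_{n \le -j}) \big).
\end{equation}
If $n$ vanishes on $Y$, then
\begin{equation}\label{eq:add}
\cE(n+\1_Y) = \cE(n) + \cE(Y) - \sum_{x \in Y} \sum_{z \sim x} n_z .
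\end{equation}
These formulas also hold on $\T$.

For a uniform substrate $a$ on $\Lambda$, the \emph{ground state} $h^* = h^*(a)$ is the almost surely unique minimizer of $\cD$ on $a + \Z^\Lambda$. From now on $y$ and $\cE$ refer to $h^*$. Then $\cE \ge 0$, and submodularity gives
\begin{equation}\label{eq:cupcap}
\cE(X \cup Y) \le \cE(X)+\cE(Y), \qquad \cE(X \cap Y) \le \cE(X)+\cE(Y).
\end{equation}

\subsection{Tree Representation}

For an antisymmetric edge function $J$, put $\dv J(x) = \sum_{z \sim x} J(x,z)$. The \emph{graphical zonotope} is $\cZ = \{\dv J : |J| \le \frac12\} \subset \mathbb{R}^\Lambda$. Fix a generic antisymmetric edge function $\xi$, and orient each cycle so that the sum of $\xi$ along it is positive. Let $\kappa$ be the number of spanning trees.

\begin{lemma}\label{lem:tree}
The vector $y$ is uniform on $\cZ$, which has volume $\kappa$. It can be realized as $y=\dv J$ in the following way. Sample a uniform spanning tree $T$. On the edges of $T$, let $J$ be independent and uniform on $[-\frac12,\frac12]$. On any other edge, let $J=\frac12$ in the direction of the cycle that this edge closes in $T$. In particular
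\begin{equation}\label{eq:slack}
\cE(S) = \sum_{x \in S,\; z \notin S,\; z \sim x} \big(\tfrac12 - J(x,z)\big),
\end{equation}
and all terms of this sum are nonnegative.
\end{lemma}

\begin{proof}
By \eqref{eq:levels}, $h$ minimizes $\cD$ on $h+\Z^\Lambda$ exactly when $|(\Delta h)(S)| \le \frac12 e(S)$ for all $S$. By the max-flow min-cut theorem this means $\Delta h \in \cZ$. Such $h$ form a fundamental domain for $\Z^\Lambda$, on which $h^*$ is uniform.

The parallelotopes in the statement, one for each tree, form a standard tiling of $\cZ$; see \cite{Sh} and \cite[Proposition 3.4.1]{BBY}. To recall why, maximize $\sum \xi J$ subject to $\dv J = y$ and $|J| \le \frac12$. For almost every $y$ the maximizer is unique and its unsaturated edges form a spanning tree. The rule for the remaining edges is the condition for optimality. Each parallelotope has volume one, by unimodularity of the incidence matrix.
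\end{proof}

\subsection{Forces and Avalanches}

For $\phi \in \mathbb{R}^\Lambda$, let $h^\phi$ minimize $\cD(h) - \langle \phi, h\rangle$ on $a+\Z^\Lambda$, and define the \emph{gain}
\[
\Gamma(\phi) = \max_n \big( \langle \phi, n \rangle - \cE(n) \big) \ge 0 .
\]
If $\phi$ is deterministic, then $a - G\phi$ modulo one is again a uniform substrate. Completing the square, and using $\E h^*=0$, gives the statistical tilt symmetry \cite{SVBO}:
\begin{equation}\label{eq:tilt}
h^\phi = G\phi + h^*(a - G\phi), \qquad \E\, \Gamma(\phi) = \tfrac12 \langle \phi, G \phi \rangle .
\end{equation}

We will also apply these notions to the subgraph induced by a connected set $P$, with an arbitrary root, and then write $\kappa_P$, $\cZ_P$, $\cE_P$, $\Gamma_P$ and $G_P$. For disconnected $P$ we set $\kappa_P=0$. If $\psi(P)=0$, then
\begin{equation}\label{eq:gain}
\psi(X) \le \cE_P(X) + \Gamma_P(\psi) \qquad \text{for all } X \subset P .
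\end{equation}
When $X$ contains the root, one uses $n = \1_X - 1$ here.

Let $\nu$ be a probability measure on $\Lambda$, and let $y_t = \Delta h^{t\nu} + t\nu$. This is the representative in $\cZ$ of $y+t\nu$ modulo $\Delta\Z^\Lambda$, so it is a stationary process. It moves with velocity $\nu$ until it reaches a facet $\{y(S) = \frac12 e(S)\}$, and almost surely it meets no face of codimension two. At such a time $h^{t\nu}$ increases by $\1_S$. We call this an \emph{avalanche}. Put
\[
w(S) = \kappa_S\, \kappa_{S^c}/\kappa, \qquad S^c = (\Lambda \setminus S) \cup \{o\}.
\]
These weights count two-component forests, as in the description of sandpile waves \cite{IKP}.

\begin{lemma}\label{lem:av}
Avalanches with set $S$ occur at rate $w(S)\nu(S)$. At an avalanche, the cost of raising only $X \subset S$, including the force term, is $\cE_S(X)$. Here $\cE_S$ is defined by a point which, under the intensity measure of these avalanches, is uniform on $\cZ_S$. Moreover
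\begin{equation}\label{eq:two}
\sum_{S \ni x,z} w(S) = G(x,z).
\end{equation}
For measures $\nu_1,\nu_2$, the restriction $\psi_S$ of $\nu_2(S)\nu_1 - \nu_1(S)\nu_2$ to $S$ satisfies
\begin{equation}\label{eq:three}
\sum_S w(S) \langle \psi_S, G_S \psi_S \rangle \le \langle \nu_1, G\nu_1 \rangle \langle \nu_2, G\nu_2 \rangle .
\end{equation}
\end{lemma}

\begin{proof}
On the facet, $J = \frac12$ on all edges leaving $S$. Hence the facet is a translate of $\cZ_S \times \cZ_{S^c}$, and \eqref{eq:slack} identifies the cost of $X$. The facet is tiled by $\kappa_S\kappa_{S^c}$ parallelotopes, each of which spans volume $\nu(S)$ together with $\nu$. This gives the rate and the uniform law.

Next expand $\det(-\Delta + t_1\nu_1\nu_1^{\top} + t_2 \nu_2\nu_2^{\top})$ by the Cauchy--Binet formula. The coefficient of $t_1$ gives \eqref{eq:two} after polarization. The coefficient of $t_1t_2$ gives
\[
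\frac1\kappa \sum \big(\nu_1(S')\nu_2(S'') - \nu_2(S')\nu_1(S'')\big)^2 = \langle \nu_1, G\nu_1 \rangle \langle \nu_2, G\nu_2 \rangle - \langle \nu_1, G\nu_2 \rangle^2 ,
\]
where the sum is over spanning forests with three components, and $S',S''$ are the two components not containing $o$. By \eqref{eq:two} applied to each $S$, the left side of \eqref{eq:three} is the part of this sum in which $S' \cup S''$ is connected.
\end{proof}

\subsection{Heights in a Cube}

From now on $\Lambda \subset \Z^3$ is a cube of side $N$, whose complement is wired into the root, and $\Lambda^\circ = \frac12\Lambda$. We need the following bound as a tool. The analogous tiling was used to compute a second moment for the lattice of flows in \cite{dJS}.

\begin{lemma}\label{lem:rough}
For $x \in \Lambda^\circ$ and $u>0$, we have $\mathbb{P}(|h^*_x| > u) \le C \exp(-cu/\sqrt{\log N})$.
\end{lemma}

\begin{proof}
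Since $h^*$ is uniform on a symmetric convex body, $h^*_x$ is centered and log-concave. It therefore suffices to prove $\E (h_x^*)^2 \le C \log N$. With $g = G(x,\cdot)$ we have $h^*_x = \pm\sum_e J_e \nabla_e g$, so
\[
\E (h_x^*)^2 \le \frac14 G(x,x) + \frac1\kappa \sum_T \sum_{e \ne e' \notin T} J_e J_{e'} \nabla_e g \, \nabla_{e'} g .
\]
Group the terms according to the graph $T \cup \{e,e'\}$. If it has two edge-disjoint cycles, its contribution factors into sums of $\nabla g$ around them, and vanishes. Otherwise its cycles form three paths $\gamma_1,\gamma_2,\gamma_3$ from a vertex $z$ to a vertex $z'$, which we order by their $\xi$-sums. If $e \in \gamma_i$, $e' \in \gamma_j$ and $l$ is the third index, then $J_e = \frac12 \operatorname{sgn}(i-l)$ in the direction from $z$ to $z'$. The contribution is thus $\frac12 (1-1+1)(g(z)-g(z'))^2$. Writing $\kappa\, \Theta(z,z')$ for the number of such graphs, we obtain
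\[
\E (h_x^*)^2 \le C + \frac12 \sum_{\{z,z'\}} \Theta(z,z') (g(z)-g(z'))^2 .
\]

Let $z \in \Lambda$. Deleting the first edges $zz_1$ and $zz_2$ of two of the paths leaves a spanning tree. Hence $\sum_{z'} \Theta(z,z') \le C$. In this tree, the path between any two of $z,z_1,z_2$ passes through $z'$. So if $\B(z,\rho) \subset \Lambda$, Lemma \ref{lem:arms} gives
\[
\sum_{z' \notin \B(z,\rho)} \Theta(z,z') \le \frac{C}{1+\rho}.
\]
Put $\rho(z) = \frac14\min(|z-x|, \operatorname{dist}(z,\Lambda^c))$. For $z' \in \B(z,\rho(z))$ use the gradient estimate $|g(z)-g(z')| \le Cg(z)|z-z'|/\rho(z)$ for positive harmonic functions. For pairs in which neither point lies in the ball of the other, use $(g(z)-g(z'))^2 \le 2g(z)^2+2g(z')^2$. Both kinds of pairs contribute at most $C\sum_z g(z)^2/(1+\rho(z))$. Since $g(z) \le C/(1+|z-x|)$, this is at most $C \log N$.
\end{proof}

\section{Descent over Low Barriers}
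\label{sec:upper}

\begin{prop}\label{prop:upper}
Let $\omega \ge 1$ be an integer, let $F \le 1$, let $r_0$ be a power of two between $20\sqrt{\omega/F}$ and $40\sqrt{\omega/F}$, and let $L \ge 10 r_0$. Outside an event of probability $CL^3r_0^6\exp(-c\omega/\sqrt{\log r_0})$, every configuration $h$ on $\T$ is the start of a path with the following properties. It raises each site at most once, lowers none, and raises only sites with $h_z \le \min h+2\omega$. Its energy never exceeds $H_F(h)+C\omega r_0$, and its final energy is at most $H_F(h)-F/2$.
\end{prop}

\begin{proof}
Fix $x \in \T$ and a cube $Q_0 \supset \B(x,r_0/4)$ of side $r_0$. Let $\Lambda = 8Q_0$ and $v(z) = -F|z-x|^2/12$, so that $\Delta v=-F/2$. Let $h^*$ and $\cE$ refer to the substrate $a-v$ on $\Lambda$. The \emph{children} of a cube $Q$ of side $r \ge 2$ are the $64$ cubes of side $r/2$ which tile $2Q$. We consider $Q_0$ and its descendants, all of which lie in $3Q_0$.

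For each such $Q$ of side $r \ge 2$, choose $0 \le \chi_Q \le 1$ equal to $1$ on $Q$ and $0$ outside $2Q$, with $|\Delta \chi_Q| \le Cr^{-2}$. Put $\phi_Q = -5\omega\Delta\chi_Q$. By \eqref{eq:tilt} and Lemma \ref{lem:rough}, we may assume that $|h^*| \le \omega$ and $|h^{\phi_Q} - 5\omega\chi_Q| \le \omega$ on $\Lambda^\circ$, for all $x$ and $Q$.

\textbf{Step 1:} We find sets $Q \subset S_Q \subset 2Q$ with $\cE(S_Q) \le C\omega r$. Let $n = h^{\phi_Q}-h^*$. Then $\cE(n) \le \langle \phi_Q, n\rangle \le C\omega^2 r$. By \eqref{eq:levels}, some integer $j \in (2\omega,3\omega]$ satisfies $\cE(\{n \ge j\}) \le C\omega r$. This level set contains $Q$ and misses $\Lambda^\circ \setminus 2Q$. Thus $S_Q = \{n \ge j\} \cap 2Q$ is a union of its components, and has no larger energy. For $r=1$ take $S_Q=Q$, which has energy at most $6$.

\textbf{Step 2:} We grow $S_Q$ from the empty set, one site at a time, through sets of energy at most $C'\omega r$. Suppose this is done for the children $Q_1,\dots,Q_{64}$. For $i = 1,\dots,64$ in turn, use the sets
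\[
S_Q \cap (S_{Q_1} \cup \dots \cup S_{Q_{i-1}} \cup X),
\]
where $X$ runs through the sequence for $Q_i$. The last set is $S_Q$. By \eqref{eq:cupcap} their energies are at most $C\omega r + C'\omega r/2$, which closes the induction if $C'$ is large.

\textbf{Step 3:} Given $h$, take $x$ to be a point where it is minimal. Let $j$ be the largest integer such that $b = v+h^*+j \le h$ on $\Lambda^\circ$. The contact set $\cC = \{z \in \Lambda^\circ : b_z=h_z\}$ is nonempty. For $z \in \cC$ we have $b_z = h_z \ge h_x \ge b_x$, so $v(z) \ge -2\omega$. Hence $\cC \subset Q_0$. Also $h_z = b_z \le b_x+2\omega \le h_x+2\omega$.

Since $h \ge b+1$ on $\Lambda^\circ \setminus \cC$, every $Y \subset \cC$ satisfies
\[
H_F(h+\1_Y) - H_F(h) \le \cE(Y) - e(Y,\cC^c) - F|Y|/2 .
\]
Take $Y = X \cap \cC$, where $X$ runs through the sequence for $Q_0$. By \eqref{eq:add} and $\cE(X \setminus \cC) \ge 0$, the right side is at most $\cE(X) \le C'\omega r_0$. At the end $Y = \cC$, and the right side is at most $-F/2$, because $\cE(\cC) \le e(\cC)$.
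\end{proof}

Taking $\omega = \lceil F^{-\epsilon/2} \rceil$ and $\delta<\epsilon/4$ proves the upper bound in Theorem \ref{thm:main}.

\section{Traps}
\label{sec:traps}

\subsection{The Shape of Low Energy Sets}

We first show that a set of low energy cannot be spread out at an intermediate density. The estimate holds for all sets at once. Let $B$ be a cube of side $s$ and let $s' \le s$, both being powers of two. Let $\Pi$ denote averaging over the dyadic subcubes of $B$ of side $s'$, and put $\|f\| = \nu_B(|f-\Pi f|)$. The constant $c_0$ below is that of Lemma \ref{lem:conn}.

\begin{prop}\label{prop:shape}
Let $\theta \in (0,1)$, and let $K \ge 2$ be an integer with $KB \subset \Lambda$. There is a random variable $\Xi \ge 0$ with $\E\,\Xi \le C(\theta+K^{-c_0})\log s$ such that
\[
\|\1_S\| \le \frac{CK^3 s'^2}{\theta s^3}\, \cE(S) + \Xi \qquad \text{for all } S \subset \Lambda .
\]
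\end{prop}

\begin{proof}
Let $Q$ be a dyadic subcube of side $r \in [2,s']$, let $Q'$ be one of its eight octants, and put $\psi = \nu_{Q'}-\nu_Q$. Restrict the tree $T$ of Lemma \ref{lem:tree} to $KQ$, and let $P$ be the vertex set of the component of a fixed point of $Q$. By Lemma \ref{lem:conn}, $Q \subset P$ except with probability $CK^{-c_0}$.

Given $P$, the restriction of $T$ to $P$ is a uniform spanning tree of $P$. The cycle closed by an edge inside $P$ lies inside $P$. Hence the restriction of $J$ to $P$ is distributed as in Lemma \ref{lem:tree} for the graph $P$. If $Q \subset P$, then \eqref{eq:gain} gives
\[
|\psi(S)| \le \frac{\cE_P(S \cap P)}{\theta r} + \frac{\Gamma_P(\theta r \psi) + \Gamma_P(-\theta r\psi)}{\theta r}.
\]
By \eqref{eq:tilt}, the last term has conditional mean $\theta r \langle \psi, G_P\psi\rangle$. By Rayleigh monotonicity and the Poincar\'e inequality in $Q$, this is at most $\theta r\langle \psi, G_Q \psi\rangle \le C\theta$. If $Q \not\subset P$, we use $|\psi(S)| \le 1$.

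For fixed $r$, each edge lies in at most $CK^3$ of the cubes $KQ$. So \eqref{eq:slack} gives $\sum_Q \cE_P(S \cap P) \le CK^3\cE(S)$. Finally, telescoping over dyadic scales gives $\|\1_S\| \le \sum_{r}\sum_{Q,Q'} (r/s)^3|\psi(S)|$. Inserting the bounds above proves the claim.
\end{proof}

\subsection{Existence of Traps}

In the rest of this section and in the next, $\lambda$ is a large power of two, and all lengths other than $L$ are at most a fixed power of $\lambda$. How large $\lambda$ must be may depend on this power. We call a quantity \emph{negligible} if it is at most $\exp(-c\lambda/\log\lambda)$, where $c$ may also depend on this power.

\begin{defn}
Let $B$ be a cube of side $s$ and let $p \ge 1$. A \emph{$p$-trap} at $B$ is a pair of sets $Z \subset A \subset \lambda^7B$ with $|Z| \ge \lambda^{-17}s^3$, such that
\[
\cE(X) \ge \cE(A) + \lambda^{-p}s \qquad \text{whenever } X \subset A \text{ and } \tfrac13|Z| \le |X \cap Z| \le \tfrac23|Z| .
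\]
\end{defn}

\begin{prop}\label{prop:trap}
There is an absolute integer $p$ with the following property. If $B$ has side $s = \lambda^{q}$ for an integer $q \ge p$, and $\lambda^pB \subset \Lambda^\circ$, then there is a $p$-trap at $B$ with probability at least $\lambda^{-p}$.
\end{prop}

\begin{proof}
Let $i = \lceil 40/c_0\rceil$ and $j = 2i+31$, and put
\[
K = \lambda^{i}, \quad \theta = \lambda^{-40}, \quad s' = \lambda^{-j}s, \quad b = \lambda^{-8j-3}s, \quad \tau = \lambda^{-2}b, \quad p = 8j+8 .
\]
Let $\nu = \nu_B$ and $n_t = h^{t\nu}-h^*$. This function is nonnegative and increasing in $t \ge 0$. On $B$ we have $c/s \le G\nu \le C/s$. By \eqref{eq:tilt} and Lemma \ref{lem:rough}, the event
\[
\mathcal{R} = \{ n_s \le \lambda \text{ on } B \}
\]
fails with negligible probability. By Cauchy--Schwarz, $\E[\nu(n_s);\mathcal{R}^c]$ is negligible too.

For an avalanche $S$ at time $t$, call $Z = (S \cap B) \setminus \supp n_{t-}$ its \emph{new part}. Since $\E\, \nu(n_\tau) = \tau\langle\nu,G\nu\rangle \ge c\tau/s$,
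\begin{equation}\label{eq:new}
\E \sum_{\text{avalanches in } [0,\tau]} \nu(Z) = \E\, \nu(\supp n_\tau) \ge \lambda^{-2}\tau/s .
\end{equation}
In Steps 1 to 3 we discard several contributions to this sum, each at most $C\lambda^{-3}\tau/s$.

\textbf{Step 1:} We discard avalanches that are small or reach too far. Apply Lemma \ref{lem:thick} with $m=\lambda$. Apart from a family of negligible total weight $w$, every $S$ satisfies, for $x \in B$ and integers $1 \le \rho \le \lambda^7s$,
\begin{equation}\label{eq:thick}
x \in S \text{ and } S \not\subset \B(x,\rho) \quad \Longrightarrow \quad |S \cap \B(x,\rho)| \ge \lambda^{-4}\rho^3 .
\end{equation}
By \eqref{eq:two}, $\sum_{S \ni x} w(S)|S \cap \B(x,\rho)| \le C\rho^2$. So the sets on the left of \eqref{eq:thick} have total weight at most $C\lambda^4/\rho$. By Lemma \ref{lem:av}, the probability that some avalanche in $[0,\tau]$ leaves $\lambda^7B$ is at most $C\lambda^{-3}\tau/s$. The sum in \eqref{eq:new} is at most one, so we may discard this event, and also $\mathcal{R}^c$.

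Call an avalanche \emph{large} if $\nu(S)>\lambda^{-14}$. The others contribute at most
\[
\tau \sum_{x,z}\nu(x)\nu(z) \sum_{S \ni x,z,\; \nu(S) \le \lambda^{-14}} w(S).
\]
Take $\rho = \lambda^{-3}s$. By \eqref{eq:two}, the pairs with $|x-z| \le \rho$ or $\B(x,\rho) \not\subset B$ contribute at most $C\lambda^{-3}\tau/s$. By \eqref{eq:thick}, the remaining pairs contribute a negligible amount.

Large avalanches occur at rate at most $\lambda^{14}\sum_S w(S)\nu(S)^2 \le C\lambda^{14}/s$. Hence we may also discard those with $\nu(Z) \le \lambda^{-17}$.

\textbf{Step 2:} Call an avalanche \emph{diffuse} if some $X \subset S$ has $\cE_S(X) \le b$ and $\|\1_X\|>\lambda^{-18}$. This depends only on the point at which $y_t$ meets the facet, so we may estimate its rate on the longer interval $[0,s]$.

Suppose that $\mathcal{R}$ holds and $\Xi \le \lambda^{-20}$. Consider an avalanche at a time $t \le s$ and a set $X \subset S$ with $\cE_S(X) \le b$. Since $n_{t-}$ minimizes $\cE-t\nu$, the function $n = n_{t-}+\1_X$ satisfies $\cE(n) \le t\nu(n)+b \le 2\lambda s$. By \eqref{eq:levels} the same bound holds for its level sets, of which at most $\lambda$ meet $B$. Proposition \ref{prop:shape} and the choice of $j$ give $\|n\| \le 2\lambda^{-19}$. The case $X = \emptyset$ gives the same bound for $n_{t-}$. Therefore $\|\1_X\| \le 4\lambda^{-19}$, and no avalanche in $[0,s]$ is diffuse.

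There are at most $\lambda^{14}\nu(n_s)$ large avalanches in $[0,s]$, and $\mathbb{P}(\Xi>\lambda^{-20}) \le \lambda^{-19}$. Thus large diffuse avalanches occur at rate at most $\lambda^{-3}/s$, and we discard them.

\textbf{Step 3:} Call an avalanche \emph{fragile} if some $X \subset S$ has $\cE_S(X) \le b$, with both $\nu(X)$ and $\nu(S \setminus X)$ at least $\lambda^{-17}/3$. Suppose that it is fragile but not diffuse. Since $\cE_S(S)=0$, both $\|\1_X\|$ and $\|\1_{S \setminus X}\|$ are at most $2\lambda^{-18}$.

If a set $Y$ has density at most $0.9$ in every dyadic subcube of side $s'$, then $\|\1_Y\| \ge \nu(Y)/5$. So there are such subcubes $Q,Q'$ with $\nu_Q(X)>0.9$ and $\nu_{Q'}(S \setminus X)>0.9$. Define $\psi_S$ as in Lemma \ref{lem:av} from $\nu_Q$ and $\nu_{Q'}$. Then
\[
\psi_S(X) = \nu_Q(X)\nu_{Q'}(S \setminus X) - \nu_{Q'}(X)\nu_Q(S \setminus X) \ge \tfrac12 ,
\]
and \eqref{eq:gain} gives $\Gamma_S(4b\psi_S) \ge b$. For fixed $S,Q,Q'$ this has probability at most $8b\langle\psi_S,G_S\psi_S\rangle$ under the uniform law on $\cZ_S$, by \eqref{eq:tilt} and Markov's inequality. Sum over $S$ using \eqref{eq:three}, and then over the $\lambda^{6j}$ pairs $Q,Q'$. These avalanches occur at rate at most $C\lambda^{6j}b/s'^2 = C\lambda^{-3}/s$, and we discard them.

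\textbf{Step 4:} At least half of the lower bound \eqref{eq:new} remains. So with probability at least $\lambda^{-2}\tau/(2s) \ge \lambda^{-p}$, an avalanche $S$ at a time $t \le \tau$ has not been discarded. Let $Z$ be its new part, and let $A = \supp(n_{t-}+\1_S)$. Then $Z \subset A \subset \lambda^7B$ and $|Z| \ge \lambda^{-17}s^3$. Moreover $\cE(A) \le \cE(n_{t-}+\1_S) \le \tau\lambda$.

Let $X \subset A$ contain between one third and two thirds of $Z$, and put $X' = X \setminus \supp n_{t-} \subset S$. Since the avalanche is not fragile, $\cE_S(X')>b$. Write $\cE^t = \cE-t\nu$. By submodularity and the minimality of $n_{t-}$,
\[
\cE(X) \ge \cE^t(\1_X) \ge \cE^t(\1_X \vee n_{t-}) = \cE^t(n_{t-}) + \cE_S(X') \ge b-\tau\lambda .
\]
Hence $\cE(X)-\cE(A) \ge b-2\tau\lambda \ge \lambda^{-p}s$.
\end{proof}

\section{Pinning and the Lower Bound}
\label{sec:pin}

\subsection{Stable Configurations}

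Fix an integer $k$, large compared with $p$, and put
\[
m = (4p+52)k, \qquad M = \lambda^m, \qquad \ell = \lambda^{k^2}, \qquad R = \lambda^{-p-2}\ell, \qquad s = \lambda^{-3m}R, \qquad V = \lambda^{-18}s^3 .
\]
Thus $V = \ell^{3-O(1/k)}$. In this section we assume $0<F \le \ell^{-2}$.

\begin{defn}
A configuration $g$ on $D \cup \partial D$ is \emph{stable in $D$} if
\[
(\Delta g)(S) + 2F|S| \le \tfrac12 e(S) \qquad \text{for all } S \subset D \text{ with } |S| \le V .
\]
\end{defn}

In words, raising at most $V$ sites by one does not lower the energy at force $2F$.

\begin{lemma}\label{lem:min}
Let $g_1,\dots,g_I$ be stable in $D_1,\dots,D_I$. Set $g_i=+\infty$ outside $D_i \cup \partial D_i$, and let $g = \min_i g_i$. Suppose that at each $x \in D$ the minimum is finite and is attained only by indices $i$ with $x \in D_i$. Then $g$ is stable in $D$.
\end{lemma}

\begin{proof}
Split $S \subset D$ into parts $S_i$ according to the smallest index that attains the minimum. For $j>i$ we have $g_i \ge g+1$ on $S_j$. Hence $(\Delta g)(S_i) \le (\Delta g_i)(S_i) - \sum_{j>i}e(S_i,S_j)$. Sum over $i$, and use $\frac12\sum_i e(S_i) - \sum_{i<j}e(S_i,S_j) = \frac12e(S)$.
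\end{proof}

\subsection{Dissipation at Traps}

We use the traps to build a stable configuration which is far below its boundary values on many sites.

\begin{prop}\label{prop:dent}
Let $D$ be a cube of side $R$. There is an event of probability at least $\lambda^{-p}/4$, depending only on the substrate in $4D$, on which some configuration $g$ is stable in $D$, satisfies $g \ge M/2$ on $\partial D$, and satisfies $g \le -M/4$ on at least $\lambda^{-p-40}R^3$ sites of $D$.
\end{prop}

\begin{proof}
\textbf{Step 1:} Place the origin at the center of $D$, and let $v(x) = M(8|x|^2/R^2-1)$. Then $v \ge M$ on $\partial D$ and $v \le -M/2$ on $\frac14D$. Also $\Delta v+2F \le F_1$, where $F_1 = 50M/R^2$. Let $h^*$ and $\cE$ refer to the substrate $a-v$ on $\Lambda = 4D$.

Tile $\frac14D$ by cubes $\lambda^7B$, where $B$ has side $s$. By Proposition \ref{prop:trap}, with probability at least $\lambda^{-p}/2$ a fraction at least $\lambda^{-p}/2$ of them contain a $p$-trap. We then have at least $\lambda^{9m-p-22}$ disjoint traps $(Z_j,A_j)$. By \eqref{eq:tilt}, $\E\,\Gamma(F_1\1_D) \le CM^2R$. Using Markov's inequality and Lemma \ref{lem:rough}, with probability at least $\lambda^{-p}/4$ we have these traps and also
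\[
\Gamma(F_1\1_D) \le \lambda^{p+1}M^2R, \qquad |h^*| \le \lambda \text{ on } \Lambda^\circ .
\]

\textbf{Step 2:} Put $\widetilde\cE(n) = \cE(n)-F_1\sum_{x \in D}n_x$ and $n_0=0$. Given $n_{i-1}$, let $n_i = n_{i-1}+\1_{S_i}$, where $S_i$ minimizes $\widetilde\cE(n_{i-1}+\1_S)$ over all $S \subset D$ with $|S| \le V$. Stop when no strict decrease is possible. This happens at a finite time $I$, since $\widetilde\cE$ has finite sublevel sets. The configuration $g = v+h^*+n_I$ is stable in $D$, and $g \ge M/2$ on $\partial D$.

\textbf{Step 3:} Let $X_i = \supp n_i$. Say that trap $j$ is \emph{entered} if $|X_i \cap Z_j| \ge |Z_j|/3$ for some $i \le I$, and let $i_j$ be the first such time. Since $V \le |Z_j|/3$, the definition of a trap gives
\[
\cE(A_j \cap X_{i_j}) \ge \cE(A_j)+\lambda^{-p}s .
\]
For the purpose of counting, define $n_{I+1}$ by raising every site of an entered $A_j$ at which $n_I=0$, and let $X_{I+1} = \supp n_{I+1}$. For $1 \le i \le I+1$ put
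\[
Y_i = \bigcup_{j:\, i_j<i} A_j \cap (X_i \setminus X_{i-1}).
\]
Then $\widetilde\cE(n_i) \le \widetilde\cE(n_{i-1}+\1_{Y_i})$. For $i \le I$ this holds because $Y_i \subset S_i$, and for $i=I+1$ it is an equality. The function $n_{i-1}$ vanishes on $Y_i$, and $n_{i-1} \ge \1_{A_j \cap X_{i-1}}$. So \eqref{eq:add} and \eqref{eq:cupcap} give
\[
\widetilde\cE(n_i)-\widetilde\cE(n_{i-1}) \le \sum_{j:\, i_j<i} \big( \cE(A_j \cap X_i) - \cE(A_j \cap X_{i-1}) \big).
\]
Summing over $i$, we find
\[
-\Gamma(F_1\1_D) \le \widetilde\cE(n_{I+1}) \le \sum_{j \text{ entered}} \big(\cE(A_j)-\cE(A_j \cap X_{i_j})\big).
\]
Therefore at most $\lambda^{2p+1}M^2R/s = \lambda^{5m+2p+1}$ traps are entered, which is fewer than half of them. For each other trap, $n_I=0$ on at least two thirds of $Z_j$. This gives at least $\frac13\lambda^{9m-p-39}s^3 \ge \lambda^{-p-40}R^3$ sites at which $g \le -M/2+\lambda \le -M/4$.
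\end{proof}

\subsection{A Stable Configuration on the Torus}

We now spread this depression over a whole cube, by an argument modelled on the weak Harnack inequality.

\begin{prop}\label{prop:bowl}
Let $\Omega_0$ be a cube of side $\ell$, and let $\Omega = 3\Omega_0$. Except with negligible probability, some configuration $g$ is stable in $\Omega$, equals $a$ on $\partial\Omega$, and is negative on $\Omega_0$.
\end{prop}

\begin{proof}
\textbf{Step 1:} Consider the configurations which are stable in $\Omega$ and equal $a$ on $\partial\Omega$. The minimizer of the energy at force $2F$ with these boundary values is one of them. They are uniformly bounded below, since they satisfy $\Delta g \le 3$. By Lemma \ref{lem:min} there is a least one, which we call $g$. The same lemma gives the comparison principle
\begin{equation}\label{eq:comp}
g' \text{ is stable in } D \subset \Omega \text{ and } g'>g \text{ on } \partial D \quad \Longrightarrow \quad g \le g' \text{ on } D .
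\end{equation}

Let $W = \lambda^{3k+1}$, and let $u$ be a deterministic function. With the origin at the center of $\Omega$, put $v(x) = F(9\ell^2-|x|^2)/3$. Then $\Delta v=-2F$, and $0 \le v \le 3$ on $\Omega \cup \partial\Omega$. Let $h^*$ be the ground state on $4\Omega$ for the substrate $a-u-v$. The configuration $u+v+h^*+2W$ is stable in any $D \subset \Omega$ on which $\Delta u \le 0$. If $|h^*| \le W$ on $2\Omega$, then \eqref{eq:comp} yields
\begin{equation}\label{eq:harm}
\Delta u \le 0 \text{ on } D \text{ and } g \le u \text{ on } \partial D \quad \Longrightarrow \quad g \le u+4W \text{ on } D .
\end{equation}
Below we use \eqref{eq:harm} only for functions $u$ from a deterministic family of size at most $C\ell^3 2^{\lambda^{3k}}$. By Lemma \ref{lem:rough}, it holds for all of them except with negligible probability. In particular, $u=1$ gives $g \le 5W$ on $\Omega \cup \partial\Omega$.

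\textbf{Step 2:} The cube $\Omega_0$ contains $(\lambda^{p+2}/4)^3$ disjoint cubes $4D$ with $D$ of side $R$. By independence, the event of Proposition \ref{prop:dent} occurs for one of them, except with negligible probability. Since $M/2>5W$, we can apply \eqref{eq:comp}. The nonnegative function $f = 5W-g$ is therefore at least $M_0 = M/4$ on a set $\cU_0$ of density at least $\pi_0 = \lambda^{-4p-46}$ in $\Omega_0$.

\textbf{Step 3:} For $0 \le j \le k$, tile $\Omega_0$ by cubes of side $\lambda^{jk}$, which we call $j$-cubes. Put $\pi_j = 2^{-j}\pi_0$ and $M_j = \lambda^{-(4p+47)j}M_0$. Note that $M_j \ge \lambda^{5k}/4 \ge 6W$. We show by induction that $f \ge M_j$ on a union $\cU_j$ of $j$-cubes of density at least $\pi_j$ in $\Omega_0$.

Let $\cU_{j+1}$ be the union of the $(j+1)$-cubes $Q$ in which $\cU_j$ has density at least $\pi_j/2$. Its own density is at least $\pi_j/2$. For such a cube, let $\varphi(x)$ be the probability that simple random walk from $x$ hits $\cU_j \cap Q$ before leaving $3Q$. If $r$ is the side of $Q$, then the expected number of visits to this set before leaving $3Q$ is at least $c\pi_jr^2$ from any point of $Q$, and at most $Cr^2$ from anywhere. Hence $\varphi \ge c\pi_j$ on $Q$.

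Apply \eqref{eq:harm} with $u = 5W-M_j\varphi$ and $D = 3Q \setminus (\cU_j \cap Q)$. For each $Q$ there are at most $2^{\lambda^{3k}}$ possibilities for this function, as required in Step 1. We get $f \ge c\pi_jM_j-4W \ge M_{j+1}$ on $Q$, which completes the induction. The only $k$-cube is $\Omega_0$, so $g \le 5W-M_k<0$ there.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
Given $k$ and $F$, let $\lambda$ be the largest power of two with $\lambda^{k^2} \le F^{-1/2}$. If $k$ is large in terms of $\epsilon$, then $FV \ge F^{-1/2+\epsilon}$ for all small $F$. Cover $\T$ by at most $L^3$ translates of $\Omega_0$. If $\delta \le 1/(4k^2)$, the conclusion of Proposition \ref{prop:bowl} holds for all of them, except with probability $o(\exp(-F^{-\delta}))$.

Let $g$ be the minimum of the resulting configurations. It is negative everywhere, whereas all the boundary values are nonnegative. By Lemma \ref{lem:min}, $g$ is stable in $\T$. Writing $|n| = \sum_x n_x$, we obtain from \eqref{eq:levels} that
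\begin{equation}\label{eq:well}
H_F(g+n) \ge H_F(g)+F|n| \qquad \text{whenever } n \ge 0 \text{ and } |n| \le V .
\end{equation}
Let $g^0$ minimize $H_F$ among configurations below $g$. If $|(h-g)^+| \le V$, then submodularity and \eqref{eq:well} give
\[
H_F(h) \ge H_F(h \wedge g) + H_F(h \vee g) - H_F(g) \ge H_F(g^0)+F|(h-g)^+| .
\]
A path from $g^0$ to a configuration of lower energy must therefore pass through some $h$ with $|(h-g)^+|=V$. Hence $U(F) \ge FV$.
\end{proof}

\section{The Creep Velocity}
\label{sec:vel}

\begin{proof}[Proof of Theorem \ref{thm:vel}]
We work on the event where \eqref{eq:well} and the conclusion of Proposition \ref{prop:upper} hold. In this proof, constants may depend on $a,L,F$, but not on $\beta$. Running copies of the dynamics with the same Poisson clocks and uniform variables preserves their order. The order is still preserved if the upper copy is forbidden to go below a floor, or the lower copy above a ceiling. The dynamics also commutes with adding an integer to all heights. In particular the initial configuration does not affect the velocity.

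\textbf{Step 1:} Start from $g$ with floor $g$, and let $\sigma$ be the first time at which $|h-g|=V$. Until then the process agrees with the chain restricted to $\{h \ge g,\ |h-g| \le V\}$, which is reversible for the weights $\pi(h) = e^{-\beta H_F(h)}$. At any time this chain is at $h$ with probability at most $\pi(h)/\pi(g)$. By reversibility and \eqref{eq:well}, the expected number of its jumps into $\{|h-g|=V\}$ by time $t$ is at most $Cte^{-\beta FV}$. So $\E\sigma \ge ce^{\beta FV}$.

At time $\sigma$, raise both the configuration and the floor to $g+V$, and repeat. The resulting process dominates the dynamics. By the law of large numbers its velocity is $V/\E\sigma$, which proves the upper bound.

\textbf{Step 2:} Start from $a$ with ceiling $a+2\omega+2$, and let $\sigma$ now be the hitting time of $\mathcal{T} = \{h \ge a+1\}$. This chain is the random walk on a network with summable vertex weights $\pi$ and conductances $\min(\pi(h),\pi(h'))$. Let $H_{\min}$ be the least energy of its states, and put $U^+ = F^{-1/2-\epsilon}$.

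If $h \notin \mathcal{T}$, then $\min h<1$, so the path of Proposition \ref{prop:upper} respects the ceiling. Each such path lowers the energy by at least $F/2$. By concatenating them we reach $\mathcal{T}$ from $h$ in at most $C(1+H_F(h)-H_{\min})$ steps, through energies at most $H_F(h)+U^+$. The effective resistance from $h$ to $\mathcal{T}$ therefore satisfies
\[
\mathsf{R}(h) \le C(1+H_F(h)-H_{\min})\, e^{\beta U^+}/\pi(h).
\]
The expected time spent at $h$ before $\sigma$ is at most $\pi(h)\min(\mathsf{R}(h),\mathsf{R}(a))$. Use $\mathsf{R}(h)$ for the finitely many $h$ with $H_F(h) \le H_F(a)$, and $\mathsf{R}(a)$ for the others. For $\beta \ge 1$ this gives
\[
\E\sigma \le Ce^{\beta U^+}\Big(1+\sum_{h:\, H_F(h)>H_F(a)} e^{-(H_F(h)-H_F(a))}\Big) \le Ce^{\beta U^+}.
\]
At time $\sigma$, lower the configuration to $a+1$, raise the ceiling by one, and repeat. This process is dominated by the dynamics. Its cycles are independent, and the number of clock rings in a cycle has finite mean. So its velocity is $1/\E\sigma$, which proves the lower bound.
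\end{proof}

\section{Appendix}

Here $T$ is the uniform spanning tree of the wired cube $\Lambda$ of side $N$, and $T \cap D$ denotes the edges of $T$ with both ends in $D$. We use Wilson's algorithm and its description by cycle popping. We also use the fact that wiring the complement of $D$ makes $T \cap D$ stochastically smaller. For these facts see \cite[Chapters 4 and 10]{LP}.

\subsection{Three Branches}

\begin{lemma}\label{lem:arms}
Let $z_1,z_2$ be distinct neighbors of $z$, and let $\B(z,\rho) \subset \Lambda$ with $\rho \ge 1$. The probability that $z,z_1,z_2$ lie in three different components of $T \cap \B(z,\rho)$ is at most $C/\rho$.
\end{lemma}

\begin{proof}
Fix the offsets $z_1-z$ and $z_2-z$. For a finite wired domain $D$, let $p_D(z)$ be the probability that the branches from $z,z_1,z_2$ to the root are disjoint in $D$. By the monotonicity above, $p_D(z)$ decreases as $D$ grows, and the probability in the lemma is at most $p(\rho) = p_{\B(z,\rho)}(z)$.

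Take $\rho \ge 2$, $D = \B(0,2\rho)$ and $z \in \B(0,\rho)$, so that $p_D(z) \ge p(3\rho)$. For $D' \subset D$, let $d(D')$ be the determinant of $-\Delta$ on $D'$ with zero boundary values. Then
\[
d(D)\,p_D(z) = \sum d\big(D \setminus (\gamma \cup \gamma_1 \cup \gamma_2)\big),
\]
where the sum is over disjoint simple paths from $z,z_1,z_2$ to the root. Fix two of the paths, not containing $z_i$, and let $D'$ be their complement in $D$. Let $X$ be simple random walk from $z_i$, and let $\sigma$ be its exit time from $D'$. The path expansion of the inverse Laplacian gives
\[
\sum_{\gamma_i:\, z_i \to \text{root}} d(D' \setminus \gamma_i) = d(D')\,\mathbb{P}(X_\sigma \notin D), \qquad \sum_{u \in D'}\; \sum_{\gamma_i:\, z_i \to u} d(D' \setminus \gamma_i) = d(D')\,\E\sigma/6 .
\]
Since $\E\sigma = \E|X_\sigma-z_i|^2$, the second sum is at least $c\rho^2$ times the first.

Make this replacement for $i=2$ and then for $i=1$. The resulting sum is at least $c\rho^4d(D)p(3\rho)$. It counts triples $(T,u_1,u_2)$ in which the spanning tree $T$ contains $\gamma,\gamma_1,\gamma_2$ and the edges $zz_1,zz_2$. In such a triple, $z$ is the point where the branches from $u_1$ and $u_2$ meet. Summing over $z$ therefore gives $c\rho^7p(3\rho) \le |D|^2 \le C\rho^6$.
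\end{proof}

\subsection{Local Connectivity}

We use the following result of Kozma \cite[Lemma 4.6]{Ko}, in the form given in \cite[Lemma 3.2]{SS}. For each $q \ge 1$ there are $\eta,C>0$ with this property. Let $1<\rho'<\rho$, and let $\gamma$ be the loop erasure of simple random walk from $z$, stopped on leaving a finite set containing $\B(z,\rho)$. Outside an event of probability $C(\rho'/\rho)^q$, the conditional probability that an independent walk from $z$ leaves $\B(z,\rho)$ without meeting $\gamma \setminus \B(z,\rho')$ is at most $(\rho'/\rho)^\eta$. By the Harnack inequality, the same holds up to a constant factor for all starting points in $\B(z,\rho'/2)$.

\begin{lemma}\label{lem:conn}
There is $c_0>0$ with the following property. If $Q$ is a cube whose side $r$ is a power of two, and $KQ \subset \Lambda$, then $Q$ lies in a single component of $T \cap KQ$ except with probability $CK^{-c_0}$.
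\end{lemma}

\begin{proof}
We follow the net argument of Schramm \cite{Sc}. Assume that $K$ is large, and fix $z_0 \in Q$. Let $b = K^{c_1}$, with $c_1>0$ small. For $j \ge 0$ put
\[
r_j = 2^{-j}r, \qquad b_j = 2^{j/4}b, \qquad d_j = r_jb_j^2 .
\]
For $j \le \log_2r$, let $\mathcal{N}_j$ consist of the points of $z_0+r_j\Z^3$ within distance $2\sum_{i \ge j}d_i$ of $Q$. All nets lie within distance $Crb^2$ of $z_0$, we have $|\mathcal{N}_j| \le Cb_j^{12}$, and the last net contains $Q$. Let $\gamma_z$ be the branch from $z$ to the root, and let $\B_0 = \B(z_0,K^{1/2}r)$. Run Wilson's algorithm from $z_0$, then from $\mathcal{N}_0$, then from $\mathcal{N}_1$, and so on.

Except with probability $CK^{-1/2}$, the walk from $z_0$ does not return to $\B_0$ after leaving $KQ$. Then all points of $\gamma_{z_0} \cap \B_0$ are connected in $T \cap KQ$. It remains to show that all later walks stop before leaving $\B_0$.

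By the quoted estimate, each walk from $\mathcal{N}_0$ hits $\gamma_{z_0}$ before leaving $\B_0$, except with probability $C(b^2K^{-1/2})^{c}$. If $c_1$ is small, the sum over $\mathcal{N}_0$ is at most a negative power of $K$.

Call $z \in \mathcal{N}_j$ \emph{good} if, from every point of $\B(z,r_j)$, a walk hits $\gamma_z$ before leaving $\B(z,r_jb_j)$ with probability at least $\frac12$. By the quoted estimate with $q=13$, all points of all nets are good except with probability $C/b$. Condition on the branches from $\mathcal{N}_0,\dots,\mathcal{N}_j$, and suppose that all points of $\mathcal{N}_j$ are good. Before moving distance $d_j$, a walk from $\mathcal{N}_{j+1}$ has at least $cb_j$ successive chances to hit these branches, each of conditional probability at least $\frac12$. The probability that some such walk fails is at most $\sum_j Cb_j^{12}2^{-cb_j} \le C/b$.
\end{proof}

\subsection{Volume of Avalanches}

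Tail exponents for closely related forests in $\Z^3$ were obtained in \cite{LLS}. We need only an elementary bound in finite volume.

\begin{lemma}\label{lem:thick}
Let $\B(x,\rho) \subset \Lambda$, let $z \in \Lambda \setminus \B(x,\rho)$, and let $m \ge 1$ be an integer. The sets $S \ni x,z$ with $|S \cap \B(x,\rho)| < c(\rho/m)^3/\log N$ have total weight $w$ at most $G(x,z)\exp(-cm/\log N)$.
\end{lemma}

\begin{proof}
Put $r = \rho/(10m)$. We may assume $r \ge 1$. By \eqref{eq:two}, the weights $w(S)/G(x,z)$ for $S \ni x,z$ give the law of the non-root component of a uniform two-component forest, conditioned to contain $x$ and $z$. Condition also on the path $\gamma$ from $x$ to $z$. The rest of the forest is generated by Wilson's algorithm rooted at $\gamma \cup \{o\}$.

Choose $m$ disjoint balls $\B(x_i,2r) \subset \B(x,\rho)$ with centers on $\gamma$. In each, choose a point of $\gamma$ in every shell $\{j \le |\cdot-x_i|<j+1\}$ with $0 \le j \le r-1$. For a walk killed on leaving $\B(x_i,2r)$, the expected number of visits to these points is at least $c$ from any point of $\B(x_i,r)$, and at most $C\log N$ from anywhere. So from $\B(x_i,r)$ this walk hits $\gamma$ with probability at least $c/\log N$.

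Now pop all cycles that lie inside $\B(x_i,2r)$. The vertices whose arrows then lead to $\gamma$ within this ball belong to $S$. Their number is at most $Cr^3$, and has mean at least $cr^3/\log N$. Hence it is at least $cr^3/\log N$ with probability at least $c/\log N$. These events use disjoint sets of stacks for different $i$, so they are independent.
\end{proof}

\begin{thebibliography}{KRGK09}

\bibitem[BBY19]{BBY} S. Backman, M. Baker and C. H. Yuen, Geometric bijections for regular matroids, zonotopes, and Ehrhart theory, \emph{Forum Math. Sigma} 7 (2019). arXiv:1701.01051.

\bibitem[BT15]{BT} T. Bodineau and A. Teixeira, Interface motion in random media, \emph{Comm. Math. Phys.} 334 (2015).

\bibitem[CGL00]{CGL} P. Chauve, T. Giamarchi and P. Le Doussal, Creep and depinning in disordered media, \emph{Phys. Rev. B} 62 (2000), 6241.

\bibitem[DDS11]{DDS} N. Dirr, P. W. Dondl and M. Scheutzow, Pinning of interfaces in random media, \emph{Interfaces Free Bound.} 13 (2011).

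\bibitem[DEHP24]{DEHP} B. Dembin, D. Elboim, D. Hadas and R. Peled, Minimal surfaces in random environment, arXiv:2401.06768.

\bibitem[dJS18]{dJS} R. de Jong and F. Shokrieh, Tropical moments of tropical Jacobians, arXiv:1810.02639.

\bibitem[DK95]{DK} B. Drossel and M. Kardar, Scaling of energy barriers for flux lines and other random systems, \emph{Phys. Rev. E} 52 (1995). arXiv:cond-mat/9508024.

\bibitem[FGLV89]{FGLV} M. V. Feigel'man, V. B. Geshkenbein, A. I. Larkin and V. M. Vinokur, Theory of collective flux creep, \emph{Phys. Rev. Lett.} 63 (1989), 2303.

\bibitem[GL95]{GL} T. Giamarchi and P. Le Doussal, Elastic theory of flux lattices in the presence of weak disorder, \emph{Phys. Rev. B} 52 (1995), 1242.

\bibitem[IKP94]{IKP} E. V. Ivashkevich, D. V. Ktitarev and V. B. Priezzhev, Waves of topplings in an Abelian sandpile, \emph{Physica A} 209 (1994).

\bibitem[Koz07]{Ko} G. Kozma, The scaling limit of loop-erased random walk in three dimensions, \emph{Acta Math.} 199 (2007).

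\bibitem[KRGK09]{KRGK} A. B. Kolton, A. Rosso, T. Giamarchi and W. Krauth, Creep dynamics of elastic manifolds via exact transition pathways, \emph{Phys. Rev. B} 79 (2009). arXiv:0902.4557.

\bibitem[LHV09]{LHV} M.-B. Luo, X. Hu and V. Vinokur, Creep motions of flux lines in type II superconductors with point-like defects, arXiv:0902.0858.

\bibitem[LLS26]{LLS} X. Li, R. Liu and D. Shiraishi, Tail exponents of the three-dimensional uniform spanning tree and Abelian sandpile, arXiv:2605.19419.

\bibitem[LP16]{LP} R. Lyons and Y. Peres, \emph{Probability on Trees and Networks}, Cambridge University Press, 2016.

\bibitem[Nat90]{Na} T. Nattermann, Scaling approach to pinning: charge density waves and giant flux creep in superconductors, \emph{Phys. Rev. Lett.} 64 (1990), 2454.

\bibitem[Sch00]{Sc} O. Schramm, Scaling limits of loop-erased random walks and uniform spanning trees, \emph{Israel J. Math.} 118 (2000).

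\bibitem[She74]{Sh} G. C. Shephard, Combinatorial properties of associated zonotopes, \emph{Canad. J. Math.} 26 (1974).

\bibitem[SS18]{SS} A. Sapozhnikov and D. Shiraishi, On Brownian motion, simple paths, and loops, \emph{Probab. Theory Related Fields} 172 (2018). arXiv:1512.04864.

\bibitem[SVBO88]{SVBO} U. Schulz, J. Villain, E. Br\'ezin and H. Orland, Thermal fluctuations in some random field models, \emph{J. Stat. Phys.} 51 (1988).

\bibitem[TD90]{TD} J. Toner and D. P. DiVincenzo, Super-roughening: a new phase transition on the surfaces of crystals with quenched bulk disorder, \emph{Phys. Rev. B} 41 (1990), 632.

\end{thebibliography}

\end{document}
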